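\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dxi}{\frac{d\xi}{(2\pi)^d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{Weyl formulae for differential operators with an arbitrary nonnegative polynomial symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a nonnegative polynomial on $\R^d$ and let $\Omega$ be a bounded domain with continuous boundary. The Dirichlet realization of $p(D)$ on $\Omega$ has a discrete spectrum unless $p$ is constant in some direction. We prove that, whenever the spectrum is discrete, the counting function is equivalent to $C\lambda^a(\ln\lambda)^b$ with $a$ rational and $b$ an integer. No ellipticity, hypoellipticity or nondegeneracy is assumed, and the result extends to pencils $p(D)-\lambda q(D)$. We characterize the symbols for which the classical phase-space formula is correct. We also compute the law for the singular values of operators of real principal type, such as the wave operator.
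\end{abstract}

\section{Introduction}

\subsection{Discrete spectrum without ellipticity}

H\"ormander proved in 1955 (see \cite[Chapter II]{H55}) that an operator $P(D)$ with constant coefficients, acting on functions compactly supported in a bounded open set $\Omega\subset\R^d$, has a compact inverse if and only if $P$ is \emph{complete}. This means that there is no direction along which $P$ is translation invariant. The wave operator, the time-dependent Schr\"odinger operator and the mixed derivative $\partial_1\cdots\partial_d$ all have this property. For any such operator, the Dirichlet problem for $p(D)$ with $p=|P|^2$ has a discrete spectrum, and one may ask how its eigenvalues are distributed.

For elliptic operators the answer is the classical formula
\begin{equation}\label{classical}
N(\lambda)\sim(2\pi)^{-d}\,|\Omega|\;|\{\xi\in\R^d\mid p(\xi)\leq\lambda\}| .
\end{equation}
It cannot hold in general. Its right-hand side is infinite for the three examples above when $d\geq2$, and it can be finite and still wrong. Asymptotic formulae have been obtained for several classes of symbols (see Remark~\ref{rem_lit}). To our knowledge, it has remained open whether there is one for every symbol with discrete spectrum. We show that there is.

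\subsection{Localizations at infinity}

A function supported in $\Omega$ cannot be localized in frequency at a scale much smaller than $1$. Near a frequency $\xi$ and at energy $\lambda$, the relevant object is therefore the whole polynomial $\eta\mapsto p(\xi+\eta)/\lambda$. The limits of these polynomials as $\xi\to\infty$ are multiples of H\"ormander's \emph{localizations at infinity} (see \cite[Section 10.2]{H2}). They are all constant when $p$ is hypoelliptic, but not otherwise.

We make no attempt to classify these limits. We write $N(\lambda)$ exactly as the integral over $\xi$ of a fixed function of the polynomial $p(\xi+\cdot)/\lambda$. This polynomial ranges over a finite-dimensional space, and real algebraic geometry shows that it has a limit distribution.

\section{Mathematical setting and main results}

\subsection{Mathematical setting}

Let $\Omega\subset\R^d$ be a nonempty bounded open set with the \emph{segment property}: every point of $\partial\Omega$ has a neighborhood $W$ and a vector $y$ such that $(\overline\Omega\cap W)+ty\subset\Omega$ for $0<t<1$. This holds if $\Omega$ is locally the subgraph of a continuous function. We set $D=-i\partial$ and $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$.

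We fix an integer $M\geq1$ and denote by $\PP$ the closed cone of nonnegative polynomials on $\R^d$ of degree at most $M$. Let $B$ be the unit ball. For $r\in\PP$ we set
$$
r_\xi=r(\xi+\cdot),\qquad \tilde r(\xi)=\frac1{|B|}\int_B r(\xi+\eta)\,d\eta,\qquad \|r\|=\tilde r(0).
$$
Then $\tilde r\in\PP$, and $\tilde r>0$ everywhere if $r\neq0$. Moreover, $\|\cdot\|$ is the restriction to $\PP$ of the normalized $L^1(B)$ norm. The quadratic form of $r(D)$ is
$$
\E_r[u]=\int_{\R^d}r(\xi)\,|\hat u(\xi)|^2\,\dxi .
$$
For $r\neq0$, let $H_r$ be the completion of $C_0^\infty(\Omega)$ for $\E_r$. By Lemma~\ref{lem_hor} below, it is a space of distributions supported in $\overline\Omega$.

Given $p,q\in\PP\setminus\{0\}$, we consider the Dirichlet problem for $p(D)u=\lambda\,q(D)u$, that is,
$$
u\in H_p,\qquad \E_p(u,v)=\lambda\,\E_q(u,v)\quad\forall v\in H_p .
$$
The first proposition is H\"ormander's criterion, written for quadratic forms.

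\begin{proposition}\label{prop_discrete}
The form $\E_q$ is compact on $H_p$ if and only if
\begin{equation}\label{H}
\tilde q(\xi)/\tilde p(\xi)\to0\quad\text{as}\quad|\xi|\to+\infty .
\end{equation}
\end{proposition}

From now on we assume \eqref{H}. For $q=1$, it means that $p$ is complete (see \cite[Chapter II]{H55}). Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues. Let $(u_j)$ be an associated orthogonal basis of $H_p$, normalized by $\E_q[u_j]=1$. We set
$$
N(\lambda)=\#\{j\mid\lambda_j\leq\lambda\},\qquad V(\lambda)=|\{\xi\in\R^d\mid\tilde p(\xi)\leq\lambda\tilde q(\xi)\}| .
$$
By \eqref{H}, $V(\lambda)$ is finite. When $p=|P|^2$ and $q=|Q|^2$, the numbers $\lambda_j^{-1/2}$ are the singular values of the map $P(D)u\mapsto Q(D)u$ in $L^2(\Omega)$.

\paragraph{Localized symbols.}
Let $X=\{(r,s)\in\PP^2\mid\|s\|=1\}$. This space is locally compact, and the sets $X_R=\{(r,s)\in X\mid\|r\|\leq R\}$ are compact. For $\xi\in\R^d$ and $\lambda>0$, we define
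$$
z(\xi,\lambda)=\Big(\frac{p_\xi}{\lambda\tilde q(\xi)},\frac{q_\xi}{\tilde q(\xi)}\Big)\in X .
$$
For large $\lambda$, let $\nu_\lambda$ be the image of the measure $d\xi/V(\lambda)$ under $z(\cdot,\lambda)$.

\begin{proposition}\label{prop_nu}
There exist $c_V>0$, a rational number $a>0$ and $b\in\N$ such that $V(\lambda)\sim c_V\lambda^a(\ln\lambda)^b$ as $\lambda\to+\infty$. The measures $\nu_\lambda$ converge vaguely to a Radon measure $\nu$ on $X$, and $\nu(X_R)=R^a$ for every $R>0$.
\end{proposition}

The measure $\nu$ does not depend on $\Omega$. The domain enters through the function
$$
T(r)=\sup_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{|\hat u(0)|^2}{\E_r[u]},\qquad r\in\PP\setminus\{0\},
$$
which is the torsional rigidity of $\Omega$ when $r=|\xi|^2$. We write $\sigma(f)$ for $\int f\,d\sigma$.

\begin{proposition}\label{prop_sigma}
For every $z=(r,s)\in X$, there is a unique finite positive measure $\sigma_z$ on $[0,+\infty)$ such that
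\begin{equation}\label{stieltjes}
\int\frac{d\sigma_z(\mu)}{1+t\mu}=s(0)\,T(s+tr)\qquad\forall t\geq0 .
\end{equation}
The masses of these measures are bounded, and $z\mapsto\sigma_z(f)$ is continuous for every $f\in C([0,+\infty])$.
\end{proposition}

\paragraph{The case $q=1$.}
In this case we identify $(r,1)$ with $r$, and we regard $\nu_\lambda$ and $\nu$ as measures on $\PP$. Let $A_r$ be the Friedrichs extension of $r(D)$ in $L^2(\Omega)$. Since $T(1+tr)=\langle(1+tA_r)^{-1}1,1\rangle$, the measure $\sigma_r$ is the spectral measure of the constant function $1$ for $A_r$. If $r$ is constant, then $\sigma_r=|\Omega|\,\delta_{r}$.

\subsection{Main results}

\subsubsection{Weyl asymptotics}

\begin{theorem}\label{thm_A}
For all nonzero nonnegative polynomials $p,q$ satisfying \eqref{H}, we have
$$
N(\lambda)\sim\gamma\,V(\lambda)\sim\gamma\,c_V\,\lambda^a(\ln\lambda)^b
$$
as $\lambda\to+\infty$, with
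$$
\gamma=\frac1{(2\pi)^d}\int_X\sigma_z([0,1])\,d\nu(z)\in(0,+\infty).
$$
\end{theorem}

The next result decides when \eqref{classical} is true. We set $V_0(\lambda)=|\{p\leq\lambda\}|$, which may be infinite.

\begin{theorem}\label{thm_B}
Assume that $q=1$. Then the limit
$$
\theta=\lim_{\lambda\to+\infty}\frac{(2\pi)^dN(\lambda)}{|\Omega|\,V_0(\lambda)}
$$
exists and belongs to $[0,1]$. We have $\theta=1$ if and only if $V_0(\lambda)\sim V(\lambda)$. In particular, the validity of \eqref{classical} does not depend on $\Omega$.
\end{theorem}

\begin{remark}
The polynomial $p=(\xi_2-\xi_1^2)^2+\xi_1^2$ tends to $+\infty$ at infinity in $\R^2$, and $\tilde p=(\xi_2-\xi_1^2-\frac14)^2+2\xi_1^2+\frac9{16}$. Hence $V_0(\lambda)=\pi\lambda$ and $V(\lambda)\sim\pi\lambda/\sqrt2$. For this symbol, \eqref{classical} gives the right exponent and a wrong constant on every $\Omega$.
\end{remark}

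We now compute the law for operators of real principal type. Let $d\geq2$, and let $P$ be a real polynomial of degree $m\geq2$ with principal part $P_m$. We assume that $\nabla P_m\neq0$ on $\R^d\setminus\{0\}$ and that
$$
\Sigma=\{\omega\in S^{d-1}\mid P_m(\omega)=0\}
$$
is nonempty. We denote by $dS$ the surface measure of $\Sigma$ (the counting measure if $d=2$). For $v\in\R^d\setminus\{0\}$ and $\alpha>1$, we define the chord integral
$$
J_\alpha(v)=\int_{v^\perp}\sum_{I}|I|^\alpha\,dy ,
$$
where $I$ ranges over the connected components of $\Omega\cap(y+\R v)$ and $|I|$ is the Euclidean length.

\begin{theorem}\label{thm_C}
Let $p=P^2$ with $P$ as above, and let $q=1$. As $\tau\to+\infty$:
\begin{itemize}
\item If $m<d$ then, with $\alpha=\frac{d-1}{m-1}$ and with $\zeta$ the Riemann zeta function,
$$
N(\tau^2)\sim\frac{\zeta(\alpha)}{(d-1)(2\pi)^{d-1}\pi^\alpha}\left(\int_\Sigma\frac{J_\alpha(\nabla P_m)}{|\nabla P_m|^\alpha}\,dS\right)\tau^\alpha .
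$$
\item If $m=d$ then
$$
N(\tau^2)\sim\frac{2\,|\Omega|}{d(d-1)(2\pi)^d}\left(\int_\Sigma\frac{dS}{|\nabla P_m|}\right)\tau\ln\tau .
$$
\item If $m>d$ then
$$
N(\tau^2)\sim(2\pi)^{-d}\,|\Omega|\;|\{|P_m|\leq1\}|\;\tau^{d/m}.
$$
\end{itemize}
\end{theorem}

\begin{remark}
For the wave operator we get $N(\tau^2)\sim\frac{|\Omega|}{2\pi^2}\tau\ln\tau$ in dimension $1+1$, and
$$
N(\tau^2)\sim\frac{\zeta(3)}{192\,\pi^6}\,\tau^3\int_{S^2}J_3\big((1,\omega)\big)\,d\omega
$$
in dimension $1+3$. In the second case the coefficient measures the cubes of the lengths of the light rays in $\Omega$, and it is not proportional to $|\Omega|$. As a check of the critical constant, take $P=\xi_1\xi_2$ on the unit square. The eigenvalues are $(\pi^2jk)^2$ with $j,k\geq1$, and both the divisor sum and Theorem~\ref{thm_C} give $\pi^{-2}\tau\ln\tau$.
\end{remark}

\begin{remark}\label{rem_lit}
Spectral asymptotics for hypoelliptic operators with constant coefficients go back to \cite{H55}. The works closest to ours are those of Tulovskii and Andreev. Tulovskii \cite{T70,T72} studied operators with constant coefficients, and pencils $Au=\lambda Bu$ under particular conditions on $A$ and $B$. Andreev \cite{A83,A06,A08} studied non-elliptic Dirichlet problems. For operators of the form $\sum D^\beta a_\beta D^\beta$, and for systems of this type, he obtained ``quasi-Weyl'' formulae. With constant coefficients these read $N(\lambda)\sim|\Omega|\varphi(\lambda)$, where $\varphi$ need not be the classical volume. Our account of these papers rests on their abstracts. We have not seen the text of the short notes \cite{T70,A83}, which may contain special cases of our results.

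Formula \eqref{classical} is proved in \cite{G} for a class of asymptotically homogeneous symbols, on all open sets of finite volume. On the torus, the order of magnitude of $N(\lambda)$ is found in \cite{CD} for symbols that are nondegenerate with respect to their Newton polyhedron. The general periodic case is a lattice point problem, which we do not address. Three regimes as in Theorem~\ref{thm_C}, one of them governed by a one-dimensional model operator, are familiar for elliptic operators that degenerate at the boundary (see \cite{VS}).

What we believe to be new is the existence of the asymptotics under the sole assumption that the spectrum is discrete, together with the necessary and sufficient condition of Theorem~\ref{thm_B}.
\end{remark}

\subsubsection{Weyl measures}

On average, the eigenfunctions have a limit distribution in space, and it has no singular part.

\begin{theorem}\label{thm_D}
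Assume that $q=1$. There exists a probability density $w$ on $\Omega$ such that
$$
\frac1{N(\lambda)}\sum_{\lambda_j\leq\lambda}|u_j|^2\longrightarrow w\quad\text{in }L^1(\Omega)
$$
as $\lambda\to+\infty$.
\end{theorem}

\section{Proofs of Theorems \ref{thm_A} to \ref{thm_D}}

Sections~\ref{sec_unif} to~\ref{sec_trace} contain the analysis. We prove estimates that are uniform in the symbol, then the continuity of $T$, and then an exact trace formula with a tail bound. In these three sections, $c$ and $C$ denote positive constants depending only on $d$, $M$ and $\Omega$. Later they may also depend on the symbols and on the test function. The algebraic input is used in Section~\ref{sec_nu}, and Theorem~\ref{thm_A} is proved in Section~\ref{sec_A}. The remaining sections treat the other three theorems.

\subsection{Estimates that are uniform in the symbol}\label{sec_unif}

All norms on the polynomials of degree at most $M$ are equivalent. Hence
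\begin{equation}\label{temp}
r(\xi+\eta)+\tilde r(\xi+\eta)\leq C(1+|\eta|)^M\,\tilde r(\xi)\qquad\forall r\in\PP\quad\forall\xi,\eta\in\R^d .
\end{equation}
In particular, $r\leq C\tilde r$ and $\tilde r(\xi)\geq c(1+|\xi|)^{-M}\|r\|$.

For $r=|P|^2$, the next lemma is H\"ormander's inequality \cite{H55}. The proof below is an absorption argument of Logvinenko--Sereda type.

\begin{lemma}\label{lem_hor}
For all $r\in\PP$ and $u\in C_0^\infty(\Omega)$, we have
$$
\sup_{\xi}\tilde r(\xi)|\hat u(\xi)|^2+\E_{\tilde r}[u]\leq C\,\E_r[u].
$$
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R^d)$ be equal to $1$ on $\Omega$, so that
\begin{equation}\label{conv}
\hat u=(2\pi)^{-d}\,\hat u*\hat\chi .
\end{equation}
We set $U(\xi)=\sup_{\xi+B}|\hat u|^2$. The Cauchy--Schwarz inequality, the decay of $\hat\chi$ and \eqref{temp} give
$$
\tilde r(\xi)U(\xi)\leq C\int\tilde r(\eta)|\hat u(\eta)|^2(1+|\xi-\eta|)^{-d-1}d\eta .
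$$
Hence $\sup\tilde rU+\int\tilde rU\leq C\,\E_{\tilde r}[u]$, and it remains to bound $\E_{\tilde r}[u]$.

Let $\delta(\varepsilon)$ be the supremum of $|\{\eta\in B\mid s(\eta)<\varepsilon\}|$ over all $s\in\PP$ with $\|s\|=1$. These polynomials form a compact set, and each of them has a zero set of measure zero. Therefore $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Splitting $\xi+B$ according to whether $r\geq\varepsilon\tilde r(\xi)$ or not, we get
$$
\tilde r(\xi)\int_{\xi+B}|\hat u|^2\leq\frac1\varepsilon\int_{\xi+B}r|\hat u|^2+\delta(\varepsilon)\,\tilde r(\xi)U(\xi).
$$
We integrate in $\xi$ and use \eqref{temp} on the left. This gives
$$
\E_{\tilde r}[u]\leq C\varepsilon^{-1}\E_r[u]+C\delta(\varepsilon)\,\E_{\tilde r}[u].
$$
The last term is finite, and it is absorbed for small $\varepsilon$.
\end{proof}

For $r\neq0$, let $\mathcal B_r$ be the Hilbert space of tempered distributions $u$ with $\hat u\in L^2(\tilde r\,d\xi)$. By Lemma~\ref{lem_hor}, $H_r$ is the closure of $C_0^\infty(\Omega)$ in $\mathcal B_r$. The lemma extends to $u\in H_r$, and each evaluation $u\mapsto\hat u(\xi)$ is continuous on $H_r$.

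\begin{lemma}\label{lem_dense}
Every $u\in\mathcal B_r$ supported in $\overline\Omega$ belongs to $H_r$.
\end{lemma}

\begin{proof}
By \eqref{temp} and Young's inequality, multiplication by a test function is bounded on $\mathcal B_r$. Using a partition of unity, we may assume that the support of $u$ is a compact subset either of $\Omega$ or of a set $\overline\Omega\cap W$ as in the segment property. In the second case, translation by $ty$ moves the support into $\Omega$. We then mollify. Both operations multiply $\hat u$ by functions that are bounded by $1$ and converge pointwise to $1$, so they converge in $\mathcal B_r$.
\end{proof}

We will often use the identities
\begin{equation}\label{modul}
\E_{r_\xi}[u]=\E_r[e^{ix\cdot\xi}u],\qquad \hat u(0)=\widehat{e^{ix\cdot\xi}u}\,(\xi).
\end{equation}
We fix $\varphi\in C_0^\infty(\Omega)$ with $\int\varphi=1$. By Lemma~\ref{lem_hor} and \eqref{temp},
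\begin{equation}\label{Tbound}
c\|r\|\leq\E_r[\varphi]\leq C\|r\|,\qquad \frac c{\|r\|}\leq T(r)\leq\frac C{\|r\|}\qquad\forall r\in\PP\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_discrete}]
Assume \eqref{H}. Then $\tilde q/\tilde p$ is bounded, so $\E_q$ is bounded on $H_p$. Let $v_k\to0$ weakly in $H_p$. By Lemma~\ref{lem_hor}, $\hat v_k\to0$ pointwise and boundedly on every ball. Moreover,
$$
\int_{|\xi|>R}q|\hat v_k|^2\,d\xi\leq C\,\E_p[v_k]\sup_{|\xi|>R}\tilde q/\tilde p .
$$
Hence $\E_q[v_k]\to0$, and $\E_q$ is compact.

Conversely, the functions $v_\xi=\tilde p(\xi)^{-1/2}e^{ix\cdot\xi}\varphi$ are bounded in $H_p$ by \eqref{modul} and \eqref{Tbound}. Their Fourier transforms tend to $0$ pointwise as $|\xi|\to+\infty$, so $v_\xi\to0$ weakly. If $\E_q$ is compact, then $c\,\tilde q(\xi)/\tilde p(\xi)\leq\E_q[v_\xi]\to0$.
\end{proof}

\subsection{Continuity of the local spectral measures}

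The next lemma is a Mosco-type convergence result. It remains valid at the points of $\PP$ where the degree drops or where the polynomial stops depending on some variables.

\begin{lemma}\label{lem_T}
The function $T$ is continuous on $\PP\setminus\{0\}$.
\end{lemma}

\begin{proof}
It is a supremum of continuous functions, so it is lower semicontinuous. Let $r_k\to r\neq0$ be such that $T(r_k)$ has a limit $T_\infty$. We choose $v_k\in C_0^\infty(\Omega)$ with $\E_{r_k}[v_k]=1$ and $|\hat v_k(0)|^2\to T_\infty$. By Lemma~\ref{lem_hor},
$$
|\hat v_k(\xi)|^2\leq C(1+|\xi|)^M/\|r_k\| ,
$$
and by \eqref{conv} the same bound holds for $|\nabla\hat v_k|^2$. Along a subsequence, $\hat v_k$ therefore converges locally uniformly and in $\mathcal S'$. Its limit is $\hat v$, for a distribution $v$ supported in $\overline\Omega$.

Fatou's lemma and Lemma~\ref{lem_hor} give $\E_r[v]\leq1$ and $\E_{\tilde r}[v]\leq C$. By Lemma~\ref{lem_dense}, $v\in H_r$. Hence $T_\infty=|\hat v(0)|^2\leq T(r)\,\E_r[v]\leq T(r)$.
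\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_sigma}]
We work in $H_{r+s}$, with the scalar product $\E_{r+s}$. The form $\E_s$ is represented by an injective operator $S$ with $0\leq S\leq1$. The functional $u\mapsto\hat u(0)$ is represented by a vector. Let $e$ be the spectral measure of this vector for $S$; it is carried by $(0,1]$. For $t>0$, the form $\E_{s+tr}$ is represented by $S+t(1-S)$, so that
$$
T(s+tr)=\int_{(0,1]}\frac{de(\beta)}{\beta+t(1-\beta)} .
$$
We define $\sigma_z$ as the image of $s(0)\beta^{-1}de(\beta)$ under $\beta\mapsto(1-\beta)/\beta$. Then \eqref{stieltjes} holds for $t>0$. By the definition of $T$, $T(s+tr)$ increases to $T(s)$ as $t\downarrow0$. Hence \eqref{stieltjes} also holds for $t=0$, and the mass of $\sigma_z$ is $s(0)T(s)\leq Cs(0)\leq C$.

The functions $\mu\mapsto(1+t\mu)^{-1}$, $t\geq0$, span a dense subspace of $C([0,+\infty])$. Indeed, differentiating in $t$ at $t=1$ shows that their closed span contains all powers of $(1+\mu)^{-1}$. This gives uniqueness. Continuity holds for these functions by Lemma~\ref{lem_T}. It extends to every $f$ because the masses are bounded.
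\end{proof}

\subsection{The trace formula}\label{sec_trace}

We compute traces on plane waves, as in the inequalities of Berezin \cite{B} and Li--Yau \cite{LY}, but we keep an exact identity. By \eqref{modul} and by expansion in the basis $(u_j)$, we have, for $t>0$,
$$
T\big((q+tp/\lambda)_\xi\big)=\sup_{u\in H_p\setminus\{0\}}\frac{|\hat u(\xi)|^2}{\E_q[u]+t\,\E_p[u]/\lambda}=\sum_j\frac{|\hat u_j(\xi)|^2}{1+t\lambda_j/\lambda}.
$$
Since $T$ is homogeneous of degree $-1$, comparison with \eqref{stieltjes} gives
\begin{equation}\label{sigma}
\sigma_{z(\xi,\lambda)}=\sum_jq(\xi)\,|\hat u_j(\xi)|^2\,\delta_{\lambda_j/\lambda}.
\end{equation}
We integrate in $\xi$ and use $\E_q[u_j]=1$. For every Borel function $f\geq0$, we obtain
\begin{equation}\label{trace}
\sum_jf(\lambda_j/\lambda)=\int_{\R^d}\sigma_{z(\xi,\lambda)}(f)\,\dxi .
\end{equation}

\begin{lemma}\label{lem_tail}
For all $\lambda,L,R>0$, we have
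\begin{equation}\label{tail}
\int_{\{\tilde p>R\lambda\tilde q\}}\sigma_{z(\xi,\lambda)}([0,L])\,\dxi\leq\frac{CL}R\,N(L\lambda)
\end{equation}
and
\begin{equation}\label{twosided}
c\,V(c\lambda)\leq N(\lambda)\leq C\,V(C\lambda).
\end{equation}
\end{lemma}

\begin{proof}
On the domain of integration, $q\leq C\tilde q\leq C\tilde p/(R\lambda)$. Lemma~\ref{lem_hor} then yields
\begin{equation}\label{cheb}
\int_{\{\tilde p>R\lambda\tilde q\}}q\,|\hat u_j|^2\,\dxi\leq\frac C{R\lambda}\,\E_p[u_j]=\frac{C\lambda_j}{R\lambda}.
\end{equation}
Summing over $\lambda_j\leq L\lambda$ and using \eqref{sigma} gives \eqref{tail}.

We take $f=\mathbf 1_{[0,1]}$ in \eqref{trace}. Since the masses of the $\sigma_z$ are bounded, we get $N(\lambda)\leq CV(R\lambda)+CN(\lambda)/R$. The upper bound in \eqref{twosided} follows by fixing $R$ large.

For the lower bound, let $z=(r,s)\in X_1$. By \eqref{stieltjes} and \eqref{Tbound}, $\int(1+\mu)^{-1}d\sigma_z\geq c\,s(0)$, while the mass of $\sigma_z$ is at most $Cs(0)$. Hence $\sigma_z([0,L])\geq c\,s(0)/2$ for a fixed large $L$. By \eqref{trace},
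$$
N(L\lambda)\geq c\int_{\{\tilde p\leq\lambda\tilde q\}}q/\tilde q\;d\xi .
$$
Suppose that $\tilde p(\eta)\leq c\lambda\tilde q(\eta)$ with $c$ small. Then \eqref{temp} shows that $\eta+B\subset\{\tilde p\leq\lambda\tilde q\}$ and that $\int_{\eta+B}q/\tilde q\geq c$. Integrating over these $\eta$, we find $N(L\lambda)\geq c\,V(c\lambda)$.
\end{proof}

\subsection{The limit distribution of the localized symbols}\label{sec_nu}

\begin{proof}[Proof of Proposition~\ref{prop_nu}]
Since $\tilde p$ and $\tilde q$ are polynomials, Lemma~\ref{lem_vol} of the Appendix applies to $V$. By \eqref{temp}, $\tilde p/\tilde q\leq C(1+|\xi|)^{2M}$, so $V(\lambda)\geq c\lambda^{d/(2M)}$ for large $\lambda$. This gives the equivalent of $V$, with $a>0$. It follows that
\begin{equation}\label{mass}
\nu_\lambda(X_R)=V(R\lambda)/V(\lambda)\to R^a\qquad\forall R>0 .
\end{equation}

Let $K$ be a half-open cube in the space of coefficients of $(r,s)$. The map $z$ is rational, so the set of $(\lambda,\xi)$ such that $z(\xi,\lambda)\in K\cap X_R$ is semialgebraic. By Lemma~\ref{lem_vol}, $\nu_\lambda(K\cap X_R)$ either vanishes for large $\lambda$ or is equivalent to $c'\lambda^{a'}(\ln\lambda)^{b'}$ for some real $a',b'$. It is bounded by \eqref{mass}, so it has a finite limit.

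Any $F\in C_c(X)$ is supported in some $X_R$. On $X_R$, it is a uniform limit of finite linear combinations of indicators of such cubes. Using \eqref{mass} again, we see that $\nu_\lambda(F)$ converges. The limit is a positive functional, hence a Radon measure $\nu$. Finally, $(r,s)\mapsto\|r\|$ is continuous and proper on $X$, and $R\mapsto R^a$ is continuous. Hence \eqref{mass} implies $\nu(X_R)=R^a$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm_A}}\label{sec_A}

By \eqref{twosided} and Proposition~\ref{prop_nu}, $N(\lambda)/V(\lambda)$ stays between two positive constants for large $\lambda$. Let $\psi$ be a continuous nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. We set $\psi_R(r,s)=\psi(\|r\|/R)$. Let $f\in C_c([0,+\infty))$ be nonnegative. By \eqref{trace} and \eqref{tail}, for large $\lambda$,
$$
\left|\frac1{V(\lambda)}\sum_jf(\lambda_j/\lambda)-\frac1{(2\pi)^d}\int_X\psi_R(z)\,\sigma_z(f)\,d\nu_\lambda(z)\right|\leq\frac{C}R ,
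$$
with $C$ independent of $R$ and $\lambda$. By Proposition~\ref{prop_sigma}, the integrand belongs to $C_c(X)$. We let $\lambda\to+\infty$, and then $R\to+\infty$ by monotone convergence. This shows that
$$
\frac1{V(\lambda)}\sum_j\delta_{\lambda_j/\lambda}\longrightarrow\kappa=\frac1{(2\pi)^d}\int_X\sigma_z\,d\nu(z)
$$
vaguely on $[0,+\infty)$.

If $t>0$ is not an atom of $\kappa$, then $N(t\lambda)/V(\lambda)\to\kappa([0,t])$. Since $V(t\lambda)/V(\lambda)\to t^a$, the ratio $N(\lambda)/V(\lambda)$ has a limit $\gamma\in(0,+\infty)$, and $\kappa([0,t])=\gamma t^a$. By right continuity, this equality holds for every $t>0$. Taking $t=1$ gives the formula for $\gamma$. \qed

\medskip

The following form of the result is convenient when $q=1$. Suppose that a positive function $\Lambda(\lambda)$ and a Radon measure $\nu'$ satisfy
\begin{equation}\label{nuprime}
\frac1{\Lambda(\lambda)}\int F(p_\xi/\lambda)\,d\xi\to\nu'(F)\qquad\forall F\in C_c(\PP).
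\end{equation}
Since $\nu\neq0$, the ratio $V/\Lambda$ has a finite limit, and $\nu'$ is this limit times $\nu$. Hence
\begin{equation}\label{recipe}
\frac{N(\lambda)}{\Lambda(\lambda)}\to\frac1{(2\pi)^d}\int\sigma_r([0,1])\,d\nu'(r).
\end{equation}

\subsection{Proof of Theorem \ref{thm_B}}

If $\nu$ is carried by the constant polynomials, then $\sigma_r([0,1])=|\Omega|\mathbf 1_{\|r\|\leq1}$ for $\nu$-almost every $r$. As $\nu(X_1)=1$, Theorem~\ref{thm_A} then reads
\begin{equation}\label{const}
N(\lambda)\sim(2\pi)^{-d}|\Omega|\,V(\lambda).
\end{equation}

If $V_0(\lambda)=+\infty$ for some $\lambda$, then $\theta=0$ and $V_0\not\sim V$, so there is nothing more to prove. Otherwise, Lemma~\ref{lem_vol} gives $V_0(\lambda)\sim c_0\lambda^{a_0}(\ln\lambda)^{b_0}$. Here $a_0>0$, because $p\leq C(1+|\xi|)^M$. By the Abelian theorem for Laplace transforms,
\begin{align*}
Z(\lambda)&:=\sum_je^{-\lambda_j/\lambda}\sim\Gamma(a+1)\,N(\lambda),\\
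Z_0(\lambda)&:=|\Omega|\int e^{-p/\lambda}\,\dxi\sim\Gamma(a_0+1)\,(2\pi)^{-d}|\Omega|\,V_0(\lambda).
\end{align*}
Let $\Phi(x,\mu)=e^{-x}-e^{-\mu}+e^{-\mu}(x-\mu)$. This function is nonnegative and vanishes only for $x=\mu$. The mean of $p$ for the probability measure $(2\pi)^{-d}|\hat u_j|^2d\xi$ is $\lambda_j$. Also, $\sum_j|\hat u_j(\xi)|^2=|\Omega|$ by Parseval's identity. Using \eqref{sigma}, we get
\begin{equation}\label{deficit}
Z_0(\lambda)-Z(\lambda)=\sum_j\int\Phi\Big(\frac{p}\lambda,\frac{\lambda_j}\lambda\Big)|\hat u_j|^2\,\dxi=\frac{V(\lambda)}{(2\pi)^d}\int\Psi\,d\nu_\lambda ,
\end{equation}
where $\Psi(r)=\sigma_r(\Phi(r(0),\cdot))$. The function $\Psi$ is nonnegative, and it is continuous by Proposition~\ref{prop_sigma}. In particular $Z\leq Z_0$, which is Berezin's inequality. Therefore either $(a,b)\neq(a_0,b_0)$ and $\theta=0$, or $(a,b)=(a_0,b_0)$ and $\theta=\lim Z/Z_0\leq1$.

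Assume that $\theta=1$. Then \eqref{deficit} is $\mathrm o(V(\lambda))$, so $\Psi=0$ on the support of $\nu$. For $r$ in this support, $\sigma_r$ is concentrated at $r(0)$, which means that $A_r1=r(0)\,1$. Each $\nu_\lambda$ is invariant under the translations $r\mapsto r_\eta$, and so is $\nu$. Applying the previous conclusion to $r_\eta$ and using \eqref{modul}, we get
$$
A_re^{ix\cdot\eta}=r(\eta)\,e^{ix\cdot\eta}\qquad\forall\eta\in\R^d .
$$
For small $\eta$, the eigenfunctions $e^{ix\cdot\eta}$ and $1$ are not orthogonal in $L^2(\Omega)$, so $r(\eta)=r(0)$. Thus $r$ is constant. Now \eqref{const} and $\theta=1$ give $V_0\sim V$.

Conversely, assume that $V_0\sim V$. By the Abelian theorem and Fubini's theorem,
$$
\int\left(\frac1{|B|}\int_Be^{-r(\eta)}d\eta-e^{-\|r\|}\right)d\nu_\lambda(r)=\frac1{V(\lambda)}\int\big(e^{-p/\lambda}-e^{-\tilde p/\lambda}\big)\,d\xi\to0 .
$$
The integrand on the left is continuous. By Jensen's inequality, it is nonnegative and vanishes only when $r$ is constant. Hence $\nu$ is carried by the constants, and \eqref{const} gives $\theta=1$. \qed

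\subsection{Proof of Theorem \ref{thm_C}}

We first treat the one-dimensional model.

\begin{lemma}\label{lem_chord}
Let $v\in\R^d\setminus\{0\}$, and let $r^{h,v}(\eta)=(h+v\cdot\eta)^2$ for $h\in\R$. Then
$$
\int_\R\sigma_{r^{h,v}}([0,1])\,dh=2\pi|v|\int_{v^\perp}\sum_I\#\{k\geq1\mid\pi k|v|\leq|I|\}\,dy .
$$
\end{lemma}

\begin{proof}
We may assume that $v=|v|e_1$. Let $r=r^{0,v}$, and let $\Omega_y\subset\R$ be the slice of $\Omega$ over $y\in v^\perp$. The form domain $H_{1+r}$ of $A_r$ consists of the functions $u$ such that $u(\cdot,y)\in H_0^1(\Omega_y)$ for almost every $y$, with $H^1$ norm square integrable in $y$. Indeed, a sequence converging in $H_{1+r}$ has a subsequence converging in $H^1(\R)$ on almost every line. The reverse inclusion follows from Lemma~\ref{lem_dense}.

Thus $A_r$ is the direct integral of the Dirichlet operators $-|v|^2\partial_1^2$ on the chords $I$. These have eigenvalues $(\pi k|v|/|I|)^2$, with normalized eigenfunctions $\phi_{I,k}$. By \eqref{modul}, $\sigma_{r^{h,v}}$ is the spectral measure of $e^{ix_1h/|v|}$ for $A_r$. Therefore
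$$
\sigma_{r^{h,v}}([0,1])=\int_{v^\perp}\sum_I\ \sum_{\pi k|v|\leq|I|}|\hat\phi_{I,k}(h/|v|)|^2\,dy .
$$
We integrate in $h$ and apply Plancherel's theorem.
\end{proof}

We write $\xi=\rho\omega$ with $\omega\in S^{d-1}$. For $\rho\geq1$, we have
\begin{equation}\label{taylor}
P(\xi+\eta)=P(\xi)+\rho^{m-1}\nabla P_m(\omega)\cdot\eta+\mathrm O(\rho^{m-2})
\end{equation}
in the space of polynomials in $\eta$. Since $\tilde p(\xi)^{1/2}$ is a norm of $P(\xi+\cdot)$, we get $\tilde p(\xi)^{1/2}\geq c(|P(\xi)|+\rho^{m-1})$ for large $\rho$. In particular, \eqref{H} holds.

We fix $F\in C_c(\PP)$. By \eqref{nuprime} and \eqref{recipe}, it suffices to find the asymptotics of
$$
\mathcal I(\tau)=\int F(p_\xi/\tau^2)\,d\xi .
$$
For large $\tau$, the integrand is supported where $|P(\xi)|\leq C\tau$ and $\rho\leq C\tau^{1/(m-1)}$.

The functions $g_\rho(\omega)=\rho^{-m}P(\rho\omega)$ converge to $P_m$ in $C^1(S^{d-1})$ as $\rho\to+\infty$. On $\Sigma$, the vector $\nabla P_m$ is nonzero, and it is tangent to the sphere by Euler's identity. For $\rho\geq\rho_0$, the nearest point of $\Sigma$ and the value of $g_\rho$ are therefore coordinates on a fixed neighborhood of $\Sigma$. We set $d\ell=dS/|\nabla P_m|$. In these coordinates we obtain
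\begin{equation}\label{strip}
|\{\omega\in S^{d-1}\mid|g_\rho(\omega)|\leq\varepsilon\}|\leq C\varepsilon\qquad\forall\rho\geq\rho_0\quad\forall\varepsilon>0 ,
\end{equation}
and, for every $\phi\in C_c(S^{d-1}\times\R)$,
\begin{equation}\label{coarea}
\frac1\varepsilon\int_{S^{d-1}}\phi\Big(\omega,\frac{g_\rho(\omega)}\varepsilon\Big)d\omega\to\int_\Sigma\int_\R\phi(\omega,h)\,dh\,d\ell(\omega)
\end{equation}
as $(\rho,\varepsilon)\to(+\infty,0)$. We take $\varepsilon=\tau\rho^{-m}$, so that $h=g_\rho(\omega)/\varepsilon$ equals $P(\xi)/\tau$. By \eqref{strip}, the contribution to $\mathcal I(\tau)$ of a shell $\rho_1\leq\rho\leq\rho_2$ with $\rho_1\geq\rho_0$ is bounded by
\begin{equation}\label{shell}
C\tau\int_{\rho_1}^{\rho_2}\rho^{d-m-1}\,d\rho .
\end{equation}

\subsubsection{Case $m<d$}

We set $\rho=t\,\tau^{1/(m-1)}$, so that $t$ is bounded on the support of the integrand and $\tau\rho^{d-m-1}d\rho=\tau^\alpha t^{d-m-1}dt$. For fixed $t>0$, we have $\rho\to+\infty$ and $\varepsilon\to0$ as $\tau\to+\infty$. By \eqref{taylor}, $p_\xi/\tau^2=r^{h,v}+\mathrm o(1)$ with $v=t^{m-1}\nabla P_m(\omega)$, uniformly in $\omega$ and for bounded $h$. The ball $\rho\leq\rho_0$ contributes $\mathrm O(1)$. We apply \eqref{coarea}, and then dominated convergence in $t$, which is justified by \eqref{strip} and $d>m$. This gives
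$$
\tau^{-\alpha}\mathcal I(\tau)\to\int_\Sigma\int_0^{+\infty}\int_\R F\big(r^{h,\,t^{m-1}\nabla P_m(\omega)}\big)\,dh\;t^{d-m-1}dt\,d\ell(\omega).
$$
By \eqref{recipe} and Lemma~\ref{lem_chord}, $\tau^{-\alpha}N(\tau^2)$ converges to
$$
\frac1{(2\pi)^{d-1}}\int_\Sigma\int_{(\nabla P_m)^\perp}\sum_I\sum_{k\geq1}\int_0^{+\infty}\mathbf 1_{\{\pi k\,t^{m-1}|\nabla P_m|\leq|I|\}}\;t^{d-2}\,dt\,dy\,dS .
$$
The integral in $t$ equals $\frac1{d-1}\big(\frac{|I|}{\pi k|\nabla P_m|}\big)^\alpha$. Summing over $k$ gives the stated constant.

\subsubsection{Case $m=d$}

The ball $\rho\leq\tau^{1/d}$ contributes $\mathrm O(\tau)$. By \eqref{shell}, we may then restrict $\mathcal I(\tau)$ to the range
$$
\tau^{1/d}\ln\tau\leq\rho\leq\tau^{1/(d-1)}/\ln\tau ,
$$
with an error $\mathrm O(\tau\ln\ln\tau)$. Uniformly in this range, $\varepsilon\to0$, and $p_\xi/\tau^2=h^2+\mathrm o(1)$ for bounded $h$ by \eqref{taylor}. The integral of $d\rho/\rho$ over the range is equivalent to $\frac{\ln\tau}{d(d-1)}$. Hence, by \eqref{coarea},
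$$
\frac{\mathcal I(\tau)}{\tau\ln\tau}\to\frac{\ell(\Sigma)}{d(d-1)}\int_\R F(h^2)\,dh .
$$
Since $\sigma_{h^2}([0,1])=|\Omega|\mathbf 1_{|h|\leq1}$, the result follows from \eqref{recipe}.

\subsubsection{Case $m>d$}

We set $\xi=\tau^{1/m}\xi'$. Then $p_\xi/\tau^2$ converges to the constant polynomial $P_m(\xi')^2$, locally uniformly in $\xi'$. By \eqref{shell}, the region $|\xi'|\geq R$ contributes at most $CR^{d-m}\tau^{d/m}$. Hence $\tau^{-d/m}\mathcal I(\tau)\to\int F(P_m(\xi')^2)\,d\xi'$, and we conclude by \eqref{recipe}. \qed

\subsection{Proof of Theorem \ref{thm_D}}

Let $f\in C_c([0,+\infty))$. We first check that $G(r)=f(A_r)1$ is continuous from $\PP$ to $L^2(\Omega)$. By the density used in the proof of Proposition~\ref{prop_sigma}, we may replace $f$ with $(1+t\mu)^{-1}$, $t>0$. Let $r_k\to r$, and set $v_k=(1+tA_{r_k})^{-1}1$ and $v=(1+tA_r)^{-1}1$. For every $\phi\in C_0^\infty(\Omega)$, Lemma~\ref{lem_T} gives
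\begin{align*}
\|v_k-\phi\|_{L^2}^2\leq\E_{1+tr_k}[v_k-\phi]&=T(1+tr_k)-2\,\mathrm{Re}\int\phi+\E_{1+tr_k}[\phi]\\
&\longrightarrow\E_{1+tr}[v-\phi].
\end{align*}
The limit dominates $\|v-\phi\|_{L^2}^2$ and can be made arbitrarily small. Hence $v_k\to v$ in $L^2(\Omega)$.

By \eqref{modul}, $G(p_\xi/\lambda)=e^{-ix\cdot\xi}\sum_jf(\lambda_j/\lambda)\,\overline{\hat u_j(\xi)}\,u_j$. Let $\psi$ and $\psi_R$ be as in Section~\ref{sec_A}, and let $\Pi$ be the Fourier multiplier with symbol $\psi(\tilde p/(R\lambda))$. Fourier inversion gives
$$
\frac1{(2\pi)^d}\int\psi_R\,G\,d\nu_\lambda=\frac1{V(\lambda)}\sum_jf(\lambda_j/\lambda)\,u_j\,\overline{\Pi u_j}.
$$
The function $\psi_RG$ is continuous with compact support. By a partition of unity, it is a uniform limit of finite sums $\sum F_ig_i$, with $g_i\in L^2(\Omega)$ and with $F_i\in C_c(\PP)$ supported in a fixed compact set. Hence the left-hand side converges in $L^2(\Omega)$ as $\lambda\to+\infty$.

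By \eqref{cheb}, $\|u_j-\Pi u_j\|_{L^2}\leq CR^{-1/2}$ for every $j$ occurring in the sum, and there are $\mathrm O(V(\lambda))$ such indices. So the right-hand side differs from $V(\lambda)^{-1}\sum_jf(\lambda_j/\lambda)|u_j|^2$ by $\mathrm O(R^{-1/2})$ in $L^1(\Omega)$. Since $R$ is arbitrary, the latter family is Cauchy in $L^1(\Omega)$ as $\lambda\to+\infty$.

Finally, we choose $\mathbf 1_{[0,1]}\leq f\leq\mathbf 1_{[0,1+\varepsilon]}$. Replacing $f$ with $\mathbf 1_{[0,1]}$ costs at most $(N((1+\varepsilon)\lambda)-N(\lambda))/V(\lambda)$ in $L^1$ norm. By Theorem~\ref{thm_A}, this tends to $\gamma((1+\varepsilon)^a-1)$. Hence $V(\lambda)^{-1}\sum_{\lambda_j\leq\lambda}|u_j|^2$ converges in $L^1(\Omega)$. Dividing by $N(\lambda)/V(\lambda)\to\gamma$ finishes the proof. \qed

\section{Discussion and open problems}

Theorem~\ref{thm_A} gives the leading term for all scalar operators with a nonnegative polynomial symbol and a discrete Dirichlet spectrum. The following questions are not settled here.

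\paragraph{Arbitrary open sets.}
The segment property enters only through Lemma~\ref{lem_dense}, which is not used in the proof of \eqref{twosided}. Thus $N(\lambda)$ is comparable to $\lambda^a(\ln\lambda)^b$ on every nonempty bounded open set. We do not know whether the ratio can oscillate when the boundary is wild.

\paragraph{Remainders.}
Our proof uses the continuity of $T$ without a modulus, and it gives no rate of convergence. It would be interesting to know whether, on Lipschitz domains, $N(\lambda)$ equals $\lambda^a$ times a polynomial in $\ln\lambda$, up to an error $\mathrm O(\lambda^{a-\varepsilon})$.

\paragraph{Systems.}
For a matrix symbol, an analogue of \eqref{trace} is available, but Lemma~\ref{lem_hor} fails. The reason is that an eigenvector with a small eigenvalue may rotate with $\xi$. One would first need a substitute for $\tilde p$.

\appendix
\section{Appendix}

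\subsection{Volumes in semialgebraic families}

We use a theorem of Comte, Lion and Rolin \cite{CLR} (see also \cite[Theorem 1.3]{CM}). If $Y\subset(0,+\infty)\times\R^d$ is globally subanalytic and all its fibers $Y_\lambda$ have finite measure, then $\lambda\mapsto|Y_\lambda|$ is a finite sum of finite products of globally subanalytic functions and of logarithms of positive globally subanalytic functions. Semialgebraic sets are globally subanalytic.

\begin{lemma}\label{lem_vol}
Let $Y\subset(0,+\infty)\times\R^d$ be semialgebraic, with fibers of finite measure. Then either $|Y_\lambda|=0$ for large $\lambda$, or $|Y_\lambda|\sim c\lambda^a(\ln\lambda)^b$ as $\lambda\to+\infty$, for some $c>0$, $a\in\mathbb Q$ and $b\in\N$.
\end{lemma}

\begin{proof}
For large $\lambda$, a globally subanalytic function of $\lambda$ is a convergent Puiseux series $\sum_{i\geq i_0}c_i\lambda^{-i/k}$ (see \cite{vdD}). If it is positive, its logarithm is a multiple of $\ln\lambda$ plus another such series. Hence $|Y_\lambda|$ is a polynomial in $\ln\lambda$ whose coefficients are convergent Puiseux series. If these are not all zero, we take the largest power of $\lambda$ that occurs, and then the largest power of $\ln\lambda$ that multiplies it.
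\end{proof}

\end{document}
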